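\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Hg}{\mathbb{H}^1_{\mathrm{glob}}}
\newcommand{\Hl}{\mathbb{H}^1_{\mathrm{loc}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Fitt}{\mathrm{Fitt}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tam}{\mathrm{Tam}}
\newcommand{\chr}{\mathrm{char}_\Lambda}

\begin{document}
\title[On the refined conjectures on Fitting ideals]{A short proof of the theorem of Kim and Kurihara on Fitting ideals of Selmer groups of elliptic curves}
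\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23 (Primary); 11G05, 11G40 (Secondary)}
\keywords{Iwasawa theory, elliptic curves, Mazur--Tate elements, Fitting ideals}

\begin{abstract}
We give a short proof of the weak main conjecture of Mazur and Tate over the layers of the cyclotomic $\Z_p$-extension of $\Q$, in the generality obtained by Kim and Kurihara. The proof computes the maximal minors of one matrix, and the computation is the same at ordinary and at supersingular primes. It also deduces Kurihara's strong main conjecture at non-anomalous primes from the Iwasawa main conjecture, with no error term and no hypothesis on the fine Selmer group.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Overview}
The purpose of this note is to simplify the passage from Iwasawa theory over the cyclotomic $\Z_p$-extension $\Q_\infty$ to the Fitting ideals of Selmer groups over its finite layers $\Q_n$. Throughout, $E/\Q$ is an elliptic curve, $p$ is an odd prime of good reduction, and $a_p(E)\not\equiv1\pmod p$.

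Kim and Kurihara \cite{KK} proved that the Mazur--Tate elements lie in these Fitting ideals. They treat ordinary and supersingular primes separately. At a supersingular prime they descend through the $\pm$-Selmer groups, using the $\pm$-control theorem, the absence of finite submodules in the duals of these groups, and the Galois structure of the $\pm$-norm subgroups. A second argument gives the opposite inclusion up to an error term. A third removes that term under two hypotheses on the fine Selmer group.

We replace these arguments with one computation. Let $\cX$ be the dual of the Selmer group over $\Q_\infty$ with no condition at $p$. It has a presentation with $d+1$ generators and $d$ relations. Up to Tamagawa factors, the dual Selmer group over $\Q_n$ is presented by the same matrix with the local points of $E$ added as new columns. The local points have rank one over the group ring, so \emph{every maximal minor that uses two new columns is zero}. A minor that uses one new column is the value of a linear form at a local point. Up to the ratio of the two sides of Kato's main conjecture, this form is the determinant against Kato's zeta element, and its values generate the Mazur--Tate ideal.

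The computation rests on Kato's theorem, Rohrlich's non-vanishing theorem, and the standard duality theorems. The facts we need about finite submodules, descent and local points are proved here. Coleman maps and $p$-adic $L$-functions occur only in \S\ref{subsec:comparison}, where the classical main conjectures, including the known CM cases, are translated into Kato's form.

Besides \cite{KK}, the closest earlier work is that of Emerton, Pollack and Weston \cite{EPW}. Following Perrin-Riou \cite{PR} and Pollack \cite{Pol}, they attach algebraic $\theta$-elements to local classes, place them in the Fitting ideal, and compare them with Mazur--Tate elements by Kato's theorem. This gives the inclusion up to a constant for non-ordinary modular forms. We follow the same plan, and our non-zero minors play the role of their algebraic $\theta$-elements. Other extensions of the inclusion are due to C.-H.~Kim \cite{Kim} in higher weight, and to Kataoka \cite{Kataoka} and Bullach--Honnor \cite{BH} over general abelian fields; the last of these also argues with determinants. These papers aim at greater generality and use heavier tools: the $p$-adic Langlands correspondence, Wach modules, or equivariant Euler systems. What we add is the vanishing of the remaining minors (Proposition \ref{prop:fitting}) and the observation that determinants against local points and Tate pairings with local points give the same set of linear forms (Proposition \ref{prop:theta}). The sources of the other steps are indicated where they occur.

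After recalling the standard tools in \S\ref{sec:tools}, we compute the Fitting ideal in \S\ref{sec:presentation} and the Mazur--Tate ideal in \S\ref{sec:local}. The main theorems are deduced in \S\ref{sec:proofs}. Appendix \ref{sec:algebra} contains two elementary lemmas.

\subsection{Conjectures}
\subsubsection{Notation}
Fix embeddings of $\overline{\Q}$ into $\mathbb{C}$ and $\overline{\Q}_p$. Put $G_n=\Gal(\Q_n/\Q)\simeq\Z/p^n\Z$, $\Gamma=\Gal(\Q_\infty/\Q)$, $\Lambda_n=\Z_p[G_n]$ and $\Lambda=\Z_p[[\Gamma]]$. Choose a topological generator $\gamma$ of $\Gamma$ and put $\omega_n=\gamma^{p^n}-1$, so that $\Lambda_n=\Lambda/\omega_n\Lambda$. We write $\Q_{n,p}$ for the completion of $\Q_n$ above $p$, $\Sel(\Q_n,E[p^\infty])$ for the classical Selmer group, $\Tam(E)$ for the product of the Tamagawa numbers of $E/\Q$, and $\overline\rho$ for the representation on $E[p]$. Pontryagin duals $M^\vee$ carry the contragredient action, and $\Fitt$ is the initial Fitting ideal.

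Let $f=\sum a_jq^j$ be the newform of $E$, of level $N$, and let $\Omega_E^\pm$ be the N\'eron periods. For $r\in\Q/\Z$, the rational numbers $[r]^\pm=\pm[-r]^\pm$ are given by
\[
2\pi\int_0^\infty f(r+iy)\,dy=[r]^+\Omega_E^++[r]^-\Omega_E^-.
\]
Let $\sigma_a\in G_n$ be the image of $a\in(\Z/p^{n+1}\Z)^\times$, and set
\[
\theta_n[r]:=\sum_{a\in(\Z/p^{n+1}\Z)^\times}[ar]^+\sigma_a\qquad(r\in p^{-n-1}\Z/\Z).
\]
The \textbf{Mazur--Tate element} is $\theta_n(f):=\frac12\theta_n[p^{-n-1}]$. For $n\ge1$, let $\nu_{n-1,n}$ be the linear map sending an element of $G_{n-1}$ to the sum of its preimages in $G_n$. Then $\nu_{n-1,n}(\theta_{n-1}(f))=\frac12\theta_n[p^{-n}]$. The \textbf{Mazur--Tate ideal} is
\[
\Theta_n:=\Lambda_n\,\theta_n(f)+\Lambda_n\,\nu_{n-1,n}(\theta_{n-1}(f)).
\]
A priori it lies in $\Lambda_n\otimes\Q_p$. By the functional equation \cite[(1.6)]{MT} it is stable under $\sigma\mapsto\sigma^{-1}$, so the statements below do not depend on our convention for duals.

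\subsubsection{The weak and the strong main conjectures}
\begin{conj}[{\cite[Conjecture 3]{MT}}]\label{conj:weak}
$\theta_n(f)\in\Fitt_{\Lambda_n}\bigl(\Sel(\Q_n,E[p^\infty])^\vee\bigr)$.
\end{conj}
\begin{conj}[{\cite[Conjecture 0.3]{Kur}}]\label{conj:strong}
If $p\nmid\Tam(E)$, then
\[
\Theta_n=\Fitt_{\Lambda_n}\bigl(\Sel(\Q_n,E[p^\infty])^\vee\bigr).
\]
\end{conj}
The usual hypothesis $E(\Q)[p]=0$ is implied by $a_p\not\equiv1\pmod p$.

\subsection{Main theorems}
\begin{thm}[Main Theorem I]\label{thm:I}
Suppose that $E$ has CM or that $\overline\rho$ is surjective. Then, for every $n\ge1$,
\[
\Theta_n\subseteq\Fitt_{\Lambda_n}\bigl(\Sel(\Q_n,E[p^\infty])^\vee\bigr).
\]
In particular, Conjecture \ref{conj:weak} holds.
\end{thm}

By the Iwasawa main conjecture we mean Kato's (Conjecture \ref{conj:kato}). It is equivalent to Mazur's main conjecture when $p\nmid a_p$, and to each of Kobayashi's $\pm$-main conjectures when $a_p=0$ (Lemma \ref{lem:comparison}).

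\begin{thm}[Main Theorem II]\label{thm:II}
Suppose that $p\nmid\Tam(E)$. If the Iwasawa main conjecture holds, then Conjecture \ref{conj:strong} holds for every $n\ge1$. Under the hypothesis of Theorem \ref{thm:I}, the converse is also true.
\end{thm}
Both theorems are proved in \S\ref{sec:proofs}.

\begin{rem}
Theorem \ref{thm:I} and the ordinary case of Theorem \ref{thm:II} contain all of \cite[Main Theorem I]{KK}. They also allow $p=3$ and $a_3=\pm3$, which is excluded there. The supersingular case of Theorem \ref{thm:II} implies \cite[Main Theorem II]{KK}, and gives the equality of \cite[Main Theorem III]{KK} without its two additional hypotheses. To our knowledge this is new; see \cite[\S1.2.1]{KPR} for a recent account of the known cases. The error module of \cite{KK} never arises in our argument, and we make no claim about its vanishing.
\end{rem}

\section{Tools from Galois cohomology and Iwasawa theory}\label{sec:tools}
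\subsection{Iwasawa cohomology and local duality}
Let $\Sigma$ be the set of primes dividing $Np$, and $\Q_\Sigma$ the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$. Let $T$ be the $p$-adic Tate module of $E$ and $\bT=T\otimes\Lambda$ its cyclotomic deformation. By Shapiro's lemma,
\begin{align*}
\Hg&:=\rH^1(\Q_\Sigma/\Q,\bT)=\varprojlim_n\rH^1(\Q_\Sigma/\Q_n,T),\\
\Hl&:=\rH^1(\Q_p,\bT)=\varprojlim_n H_n,\qquad\text{where } H_n:=\rH^1(\Q_{n,p},T).
\end{align*}

The formal group $\widehat E(p\Z_p)$ is torsion-free and $p\nmid\#\widetilde E(\mathbb{F}_p)$, so $E(\Q_p)[p]=0$. Since $G_n$ is a $p$-group, it follows that
\begin{equation}\label{eqn:torsion}
E(\Q_{n,p})[p]=0\quad\text{for all } n.
\end{equation}
Hence $H_n$ and $\rH^1(\Q_\Sigma/\Q,T)$ are $\Z_p$-torsion-free. Moreover $\rH^0(\Q_p,T)$, $\rH^0(\Q_p,\bT)$ and, by duality, $\rH^2(\Q_p,\bT)$ vanish. The cohomology sequences of
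\begin{equation}\label{eqn:descent}
0\to\bT\xrightarrow{\gamma-1}\bT\to T\to0
\end{equation}
and Lemma \ref{lem:free} now show that $\Hg$ and $\Hl$ are free over $\Lambda$. The vanishing of $\rH^2(\Q_p,\bT)$ gives $\Hl/\omega_n\Hl=H_n$, and $\Hl$ has rank two by the local Euler characteristic formula. We fix a basis and identify
\[
\Hl=\Lambda^2,\qquad H_n=\Lambda_n^2 .
\]
Thus $\det(x,y)$ is defined for two elements of either module. A global class in such an expression stands for its localization at $p$.

Let $\cE_n\subseteq H_n$ be the Kummer image of the $p$-adic completion of $E(\Q_{n,p})$. As $\Q_{n,p}$ has residue field $\mathbb{F}_p$, this completion is the group of points of $\widehat E$ over $\Q_{n,p}$. By Tate duality and \eqref{eqn:torsion}, the cup product $\langle\ ,\ \rangle\colon H_n\times H_n\to\Z_p$ is perfect and $G_n$-invariant, and $\cE_n$ is its own annihilator. With a suitable choice of sign,
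\begin{equation}\label{eqn:exp}
\langle x,P\rangle=\mathrm{Tr}_{\Q_{n,p}/\Q_p}\bigl(\exp^*(x)\log(P)\bigr)\qquad(x\in H_n,\ P\in\cE_n),
\end{equation}
where $\log$ and $\exp^*$ are taken with respect to the N\'eron differential \cite[\S3.5]{RubES}.

\begin{lem}\label{lem:line}
An element $P\in H_n$ lies in $\cE_n$ if and only if $\det(Q,P)=0$ for all $Q\in\cE_n$.
\end{lem}
\begin{proof}
Since $\cE_n$ is an annihilator, $H_n/\cE_n$ is torsion-free, and we may invert $p$. Then $\Lambda_n$ becomes a product of fields. By the logarithm and the normal basis theorem, $\cE_n$ becomes free of rank one. Over each field it is therefore a line in a plane, and the assertion is clear.
\end{proof}

\subsection{Kato's theorem}
Define the \textbf{relaxed} and the \textbf{fine Selmer group} by
\begin{align*}
\Sel_{\mathrm{rel}}&:=\ker\Bigl(\rH^1(\Q_\Sigma/\Q_\infty,E[p^\infty])\to\prod_{w\mid N}\rH^1(\Q_{\infty,w},E[p^\infty])\Bigr),\\
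\Sel_0&:=\ker\bigl(\Sel_{\mathrm{rel}}\to\rH^1(\Q_{\infty,p},E[p^\infty])\bigr).
\end{align*}
Their duals $\cX:=\Sel_{\mathrm{rel}}^\vee$ and $\cX_0:=\Sel_0^\vee$ are finitely generated over $\Lambda$. For a character $\chi$ of $G_n$, write $\chi(a)=\chi(\sigma_a)$ and $L^{(p)}(E,\chi,s)=\sum_{p\nmid j}a_j\chi(j)j^{-s}$.

\begin{thm}[{Kato \cite[Theorems 12.4 and 12.5]{Kato}}]\label{thm:kato}\
\begin{enumerate}
\item $\Hg$ has rank one over $\Lambda$, and $\cX_0$ is $\Lambda$-torsion.
\item There is an element $\bz=(z_n)_n\in\Hg\otimes\Q_p$ such that, for all $n$ and all characters $\chi$ of $G_n$,
\[
\sum_{\sigma\in G_n}\chi(\sigma)\exp^*(z_n)^\sigma=\frac{L^{(p)}(E,\chi,1)}{\Omega_E^+}.
\]
\item If $\overline\rho$ is surjective, then $\bz\in\Hg$ and $\chr(\Hg/\Lambda\bz)\subseteq\chr(\cX_0)$.
\end{enumerate}
\end{thm}
For this formulation see also \cite[\S6]{Kur} and \cite[\S\S5, 7]{Kob}. Kato's hypothesis in (3) concerns the image of Galois in $\mathrm{Aut}(T)$. It follows from the surjectivity of $\overline\rho$ by \cite[IV.3.4]{Serre} when $p\ge5$, and by \cite[Lemma 20]{Wut} at the good prime $p=3$.

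Choose a basis $b$ of $\Hg$ and a generator $\kappa$ of $\chr(\cX_0)$. Write
\[
\bz=h\kappa\cdot b,\qquad h\in\mathrm{Frac}(\Lambda).
\]
The element $h$ is well defined up to $\Lambda^\times$. The conclusion of Theorem \ref{thm:kato}.(3) says that $h\in\Lambda$.

\begin{conj}[{Kato's main conjecture \cite[Conjecture 12.10]{Kato}}]\label{conj:kato}
$h\in\Lambda^\times$.
\end{conj}

By Rohrlich \cite{Roh}, $L(E,\chi,1)\ne0$ for all but finitely many finite order characters $\chi$ of $\Gamma$. So $\bz$ has non-zero localization, and $\Hg\to\Hl$ is injective. Global duality \cite[Theorem 1.7.3]{RubES} then gives, in the limit over $n$, the exact sequence
\begin{equation}\label{eqn:PT}
0\to\Hg\to\Hl\xrightarrow{\ \lambda\ }\cX\to\cX_0\to0,
\end{equation}
where $\lambda$ is dual to localization at $p$. In particular, $\cX$ has rank one.

\section{A presentation of the dual Selmer group}\label{sec:presentation}
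\subsection{The matrix over $\Lambda$}
The next proposition amounts to saying that $\cX$ has no non-zero finite submodule. Results of this type go back to Greenberg; see \cite{Gre} and \cite{KO}. Because no condition is imposed at $p$, there is a quick proof.

\begin{prop}\label{prop:matrix}
For some $d\ge0$ there is an exact sequence
\[
0\to\Lambda^d\xrightarrow{\ A\ }\Lambda^{d+1}\to\cX\to0.
\]
\end{prop}
\begin{proof}
For $J\subseteq\Sigma$, let $\rH^i_J(M)$ be the cohomology of the complex
\[
\mathrm{Cone}\Bigl(C^\bullet(\Q_\Sigma/\Q,M)\to\bigoplus_{\ell\in J}C^\bullet(\Q_\ell,M)\Bigr)[-1]
\]
of continuous cochains. For $J=\Sigma$ this is cohomology with compact support. Poitou--Tate duality \cite[\S5.4]{Nek} identifies $\rH^2_\Sigma(\bT)$ with $\rH^1(\Q_\Sigma/\Q_\infty,E[p^\infty])^\vee$, and the boundary maps with the duals of localization. Hence $\cX$ is the cokernel of the first map in the exact sequence
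\[
\bigoplus_{\ell\mid N}\rH^1(\Q_\ell,\bT)\to\rH^2_\Sigma(\bT)\to\rH^2_{\{p\}}(\bT),
\]
and so $\cX\subseteq\rH^2_{\{p\}}(\bT)$.

For $M=T$ or $\bT$ we have $\rH^0(\Q_p,M)=0$, so $\rH^1_{\{p\}}(M)$ is the kernel of $\rH^1(\Q_\Sigma/\Q,M)\to\rH^1(\Q_p,M)$. In particular $\rH^1_{\{p\}}(\bT)=0$. Now \eqref{eqn:descent} gives
\[
\cX^\Gamma\subseteq\rH^2_{\{p\}}(\bT)^\Gamma\simeq\rH^1_{\{p\}}(T)\subseteq\rH^1(\Q_\Sigma/\Q,T),
\]
so $\cX^\Gamma$ is $\Z_p$-torsion-free.

Let $K$ be the kernel of a surjection $\Lambda^{d+1}\to\cX$. The exact sequence $0\to\cX^\Gamma\to K_\Gamma\to\Z_p^{d+1}$ shows that $K_\Gamma$ is torsion-free. By Lemma \ref{lem:free}, $K$ is free. Its rank is $d$ because $\cX$ has rank one.
\end{proof}

Lift $\lambda$ to a linear map $B\colon\Hl=\Lambda^2\to\Lambda^{d+1}$, and consider the linear form
\[
\delta(u):=\det(A\mid Bu)\qquad(u\in\Hl).
\]
The square matrix $(A\mid Bu)$ presents $\cX/\Lambda\lambda(u)$. When this module is torsion, $\delta(u)$ therefore generates its characteristic ideal.

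\begin{lem}\label{lem:delta}
After multiplying $\kappa$ by a unit, we have $\delta(u)=\kappa\det(b,u)$ for all $u\in\Hl$. Consequently $\det(\bz,u)=h\,\delta(u)$.
\end{lem}
\begin{proof}
Since $\lambda(b)=0$, the column $Bb$ lies in the image of $A$, and $\delta(b)=0$. So $\delta=\kappa'\det(b,-)$ for some $\kappa'\in\mathrm{Frac}(\Lambda)$. Take $u$ with $\det(b,u)\neq0$. From \eqref{eqn:PT} we obtain an exact sequence of torsion modules
\[
0\to\Lambda^2/(\Lambda b+\Lambda u)\to\cX/\Lambda\lambda(u)\to\cX_0\to0 .
\]
Characteristic ideals give $(\delta(u))=(\kappa\det(b,u))$, whence $\kappa'\in\kappa\Lambda^\times$.
\end{proof}

\subsection{The minors over $\Lambda_n$}
By \eqref{eqn:torsion} and inflation-restriction, $\Sel_{\mathrm{rel}}[\omega_n]$ is the group of classes in $\rH^1(\Q_\Sigma/\Q_n,E[p^\infty])$ that become trivial over $\Q_{\infty,w}$ for all $w\mid N$. Put
\begin{equation}\label{eqn:Sn}
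S_n:=\ker\Bigl(\Sel_{\mathrm{rel}}[\omega_n]\to\frac{\rH^1(\Q_{n,p},E[p^\infty])}{E(\Q_{n,p})\otimes\Q_p/\Z_p}\Bigr).
\end{equation}

\begin{lem}\label{lem:tamagawa}
We have $\Sel(\Q_n,E[p^\infty])\subseteq S_n$, with equality if $p\nmid\Tam(E)$.
\end{lem}
\begin{proof}
Let $F$ be the completion of $\Q_n$ at a prime above $\ell\mid N$. Then $E(F)\otimes\Q_p/\Z_p=0$, which gives the inclusion and shows that $\rH^1(F,E[p^\infty])=\rH^1(F,E)[p^\infty]$. The localization at $F$ of a class in $S_n$ dies in an unramified extension. It thus lies in $\rH^1(F^{\mathrm{ur}}/F,E(F^{\mathrm{ur}}))$, whose order is the Tamagawa number of $E/F$ \cite[Proposition I.3.8]{Mil}. If $p$ divides this number, the $p$-group $\Gal(F/\Q_\ell)$ fixes an element of order $p$ in the component group, and $p\mid\Tam(E)$. Otherwise the localization is zero.
\end{proof}

Let $\delta_n\colon H_n\to\Lambda_n$ be the reduction of $\delta$ modulo $\omega_n$.

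\begin{prop}\label{prop:fitting}
$\Fitt_{\Lambda_n}(S_n^\vee)=\delta_n(\cE_n)$.
\end{prop}
\begin{proof}
By Tate duality, the target in \eqref{eqn:Sn} is dual to $\cE_n$. So $S_n^\vee$ is the cokernel of the map $\cE_n\to\cX/\omega_n\cX$ induced by $\lambda$. In other words,
\[
S_n^\vee=\Lambda_n^{d+1}/(A\Lambda_n^d+B\cE_n).
\]
By Lemma \ref{lem:line}, $\det$ vanishes on $\cE_n\times\cE_n$. Now apply Lemma \ref{lem:minors}.
\end{proof}

\section{Local points and Mazur--Tate elements}\label{sec:local}
\subsection{The image of the logarithm}
For a root of unity $\xi$ of $p$-power order and $\mathrm{Re}(s)$ large, put
\[
Y_s(\xi):=\sum_{k\ge0}\frac{a_{p^k}}{p^{ks}}\,\xi^{p^k}
=\frac1{1-a_pp^{-s}+p^{1-2s}}+\sum_{k\ge0}\frac{a_{p^k}}{p^{ks}}\bigl(\xi^{p^k}-1\bigr).
\]
The last sum is finite, so the right-hand side defines $Y(\xi):=Y_1(\xi)\in\Q(\xi)$. Note that $Y(1)=p/(p+1-a_p)\in p\Z_p$.

Points with logarithms of this shape are constructed in \cite[\S8]{Kob}, \cite{Kataoka} and \cite{BH} using Honda's theory \cite{Honda}; see also \cite{PR} and \cite{Ots}. We use Honda's operator directly, which gives existence and generation at once.

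\begin{lem}\label{lem:log}
Let $\mathfrak m$ be the maximal ideal of $\Z_p[\mu_{p^{n+1}}]$. Then $\log\widehat E(\mathfrak m)$ is the $\Z_p$-span of the $Y(\xi)$ with $\xi\in\mu_{p^{n+1}}$.
\end{lem}
\begin{proof}
Let $I=t\Z_p[[t]]$, and let $\varphi$ be the substitution $t\mapsto(1+t)^p-1$. It acts on the group $\widehat E(I)$ and commutes with $\log$. Modulo $p$ it is the Frobenius endomorphism, so $\varphi^2-a_p\varphi+p$ maps $\widehat E(I)$ into $\widehat E(pI)$. Since $\log\widehat E(pI)\subseteq pI$, we obtain a homomorphism
\[
\Psi\colon\widehat E(I)\to I,\qquad\Psi(F)=\Bigl(1-\frac{a_p}p\varphi+\frac1p\varphi^2\Bigr)\log F .
\]
It preserves the $t$-adic filtrations, and on the graded piece of degree $j\ge1$ it is multiplication by $1-a_pp^{j-1}+p^{2j-1}$. This is a unit, for $j=1$ because $a_p\not\equiv1\pmod p$. Both groups are complete, so $\Psi$ is bijective.

The series above converge on the open unit disc. Putting $t=\xi-1$, we view them as functions on $\mu_{p^{n+1}}$ that vanish at $1$. On such functions $\varphi$ acts through $\xi\mapsto\xi^p$ and is nilpotent. The operator in parentheses therefore has inverse $\sum_ka_{p^k}p^{-k}\varphi^k$. For a generator $\zeta$ of $\mu_{p^{n+1}}$ and $g=\Psi(F)$, this gives
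\[
\log F(\zeta-1)=\sum_{k\ge0}\frac{a_{p^k}}{p^k}\,g\bigl(\zeta^{p^k}-1\bigr).
\]
Every element of $\mathfrak m$ has the form $F(\zeta-1)$. Hence $\log\widehat E(\mathfrak m)$ is the set of values of the right-hand side for $g\in I$. The value depends only on $g$ modulo $(1+t)^{p^{n+1}}-1$, and modulo this polynomial $I$ is spanned by the $(1+t)^j-1$. So $\log\widehat E(\mathfrak m)$ is spanned by the $Y(\zeta^j)-Y(1)$. It also contains $Y(1)$, since $p\Z_p=\log\widehat E(p\Z_p)$.
\end{proof}

\subsection{Determinants against the zeta element}
We use Kurihara's pairing \cite[\S3]{Kur}, in the form
\[
\cP(x,P):=\sum_{\sigma\in G_n}\langle x,\sigma P\rangle\,\sigma\in\Lambda_n\qquad(x,P\in H_n).
\]
It is $\Lambda_n$-linear in $x$. Step 2 below is a version of \cite[Lemma 7.2]{Kur}.

\begin{prop}\label{prop:theta}
For $n\ge1$, we have $\{\det(z_n,P):P\in\cE_n\}=\Theta_n$.
\end{prop}
\begin{proof}
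\emph{Step 1.} Every $\Lambda_n$-linear form $H_n\to\Lambda_n$ is $\det(-,P)$ for some $P\in H_n$. It is also $\cP(-,P')$ for some $P'\in H_n$, because it is determined by its coefficient at $1\in G_n$ and $\langle\ ,\ \rangle$ is perfect. The form vanishes on $\cE_n$ if and only if $P\in\cE_n$, by Lemma \ref{lem:line}, and if and only if $P'\in\cE_n$, by Tate duality. Evaluating all forms that vanish on $\cE_n$ at $z_n$, we find
\begin{equation}\label{eqn:forms}
\{\det(z_n,P):P\in\cE_n\}=\{\cP(z_n,P):P\in\cE_n\}.
\end{equation}

\emph{Step 2.} The trace $\widehat E(\mathfrak m)\to\cE_n$ is surjective, since the degree is $p-1$. By Lemma \ref{lem:log} and \eqref{eqn:torsion}, $\cE_n$ is spanned over $\Z_p$ by points $P_r$, for $r\in p^{-n-1}\Z/\Z$, such that $\log P_r$ is the trace of $Y(e^{2\pi ir})$ from $\Q_p(\mu_{p^{n+1}})$ to $\Q_{n,p}$. We claim that
\begin{equation}\label{eqn:value}
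\cP(z_n,P_r)=\theta_n[r].
\end{equation}
By \eqref{eqn:exp},
\[
\cP(z_n,P_r)=\Bigl(\sum_\sigma\exp^*(z_n)^\sigma\sigma^{-1}\Bigr)\Bigl(\sum_\sigma(\log P_r)^\sigma\sigma\Bigr).
\]
Put $\xi=e^{2\pi ir}$, let $\chi$ be any character of $G_n$, and let $a$ run over $(\Z/p^{n+1}\Z)^\times$. Theorem \ref{thm:kato}.(2) gives
\[
\Omega_E^+\cdot\chi\bigl(\cP(z_n,P_r)\bigr)=L^{(p)}(E,\chi^{-1},1)\sum_a\chi(a)Y(\xi^a).
\]
On the other hand, the $a_j$ are multiplicative, so for $\mathrm{Re}(s)$ large
\[
\sum_a\chi(a)\sum_{j\ge1}\frac{a_j\xi^{aj}}{j^s}
=\sum_{p\nmid j}\frac{a_j}{j^s}\sum_a\chi(a)Y_s(\xi^{aj})
=L^{(p)}(E,\chi^{-1},s)\sum_a\chi(a)Y_s(\xi^a).
\]
By the Mellin transform, $\sum_ja_j\xi^{aj}j^{-s}$ continues to an entire function whose value at $s=1$ is $2\pi\int_0^\infty f(ar+iy)\,dy$. As $\chi$ is even, the left-hand side takes the value $\Omega_E^+\cdot\chi(\theta_n[r])$ at $s=1$. This proves \eqref{eqn:value}.

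\emph{Step 3.} The $\Lambda_n$-module \eqref{eqn:forms} is thus spanned by all the $\theta_n[r]$, and in particular it contains $\Theta_n$. Since $\theta_n[ar]=\sigma_a^{-1}\theta_n[r]$, it remains to show that $\theta_n[p^{-m}]\in\Theta_n$ for $0\le m\le n+1$. This holds by definition for $m=n+1$ and $m=n$. The Hecke relation $a_p[r]^+=[pr]^++\sum_{j=0}^{p-1}[(r+j)/p]^+$ gives
\[
\theta_n[p^{1-m}]=a_p\theta_n[p^{-m}]-\sum_{j=0}^{p-1}\sigma_{1+jp^m}^{-1}\,\theta_n[p^{-m-1}]\qquad(1\le m\le n),
\]
and we conclude by descending induction on $m$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
\subsection{Comparison of main conjectures}\label{subsec:comparison}
This subsection is needed only to quote the CM case and to match the different forms of the Iwasawa main conjecture. Its content is well known; see \cite[\S17.13]{Kato} and \cite[Theorem 7.4]{Kob}.

If $p\nmid a_p$, let $\mathcal C=E(\Q_{\infty,p})\otimes\Q_p/\Z_p$, and let $L_p$ be the $p$-adic $L$-function of Mazur and Swinnerton-Dyer. If $a_p=0$, let $\mathcal C$ be either of Kobayashi's groups $E^\pm(\Q_{\infty,p})\otimes\Q_p/\Z_p$, and let $L_p$ be the corresponding signed $p$-adic $L$-function of Pollack. In both cases $L_p$ is normalized by $\Omega_E^+$, and it is non-zero by \cite{Roh}. Let $\Sel_{\mathcal C}\subseteq\Sel_{\mathrm{rel}}$ consist of the classes whose localization at $p$ lies in $\mathcal C$. The main conjectures of Mazur and of Kobayashi assert that
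\begin{equation}\label{eqn:classical}
(L_p)=\chr(\Sel_{\mathcal C}^\vee).
\end{equation}

The Coleman map is a surjective linear form $\mathrm{Col}\colon\Hl\to\Lambda$ whose kernel is the annihilator of $\mathcal C$ and which sends $\bz$ to a unit multiple of $L_p$. See \cite[Theorem 16.6, Proposition 17.11]{Kato} and \cite[Theorems 6.2, 6.3]{Kob}, or \cite[Theorems 1.2, 1.3]{Kataoka} for both cases. (The involution in the last reference changes $L_p$ by a unit, by the functional equation.)

\begin{lem}\label{lem:comparison}
We have $(L_p)=h\cdot\chr(\Sel_{\mathcal C}^\vee)$. Hence \eqref{eqn:classical} holds if and only if $h\in\Lambda^\times$.
\end{lem}
\begin{proof}
Write $\mathrm{Col}=\det(-,u)$. As $\mathrm{Col}$ is surjective, its kernel is $\Lambda u$, and so $\Sel_{\mathcal C}^\vee=\cX/\Lambda\lambda(u)$. By Lemma \ref{lem:delta}, $\mathrm{Col}(\bz)=h\,\delta(u)$. Thus $\delta(u)$ is non-zero, and it generates $\chr(\Sel_{\mathcal C}^\vee)$.
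\end{proof}

\subsection{Conclusion}
Whenever $h\in\Lambda$, we may reduce the identity $\det(\bz,-)=h\delta$ of Lemma \ref{lem:delta} modulo $\omega_n$ and evaluate it on $\cE_n$. By Propositions \ref{prop:theta} and \ref{prop:fitting}, the result is
\begin{equation}\label{eqn:main}
\Theta_n=h\cdot\Fitt_{\Lambda_n}(S_n^\vee).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:I}]
If $\overline\rho$ is surjective, then $h\in\Lambda$ by Theorem \ref{thm:kato}.(3). If $E$ has CM, then $p\nmid a_p$ or $a_p=0$. In these two cases \eqref{eqn:classical} is a theorem of Rubin \cite[Theorem 12.3]{Rub} and of Pollack--Rubin \cite{PoRu}, respectively, and $h\in\Lambda$ by Lemma \ref{lem:comparison}. So \eqref{eqn:main} holds. By Lemma \ref{lem:tamagawa}, $\Sel(\Q_n,E[p^\infty])^\vee$ is a quotient of $S_n^\vee$. Therefore
\[
\Theta_n\subseteq\Fitt_{\Lambda_n}(S_n^\vee)\subseteq\Fitt_{\Lambda_n}\bigl(\Sel(\Q_n,E[p^\infty])^\vee\bigr).\qedhere
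\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:II}]
Here $S_n=\Sel(\Q_n,E[p^\infty])$ by Lemma \ref{lem:tamagawa}. If $h$ is a unit, then \eqref{eqn:main} is Conjecture \ref{conj:strong}. Conversely, the hypothesis of Theorem \ref{thm:I} gives $h\in\Lambda$, and then Conjecture \ref{conj:strong} and \eqref{eqn:main} give $\Theta_n=h\Theta_n$. For large $n$ we have $\Theta_n\neq0$ by \cite{Roh}, so $h$ is a unit by Nakayama's lemma.
\end{proof}

\appendix
\section{Lemmas on free modules and minors}\label{sec:algebra}
The first lemma is standard.

\begin{lem}\label{lem:free}
A finitely generated $\Lambda$-module $M$ is free if $M^\Gamma=0$ and $M_\Gamma$ is $\Z_p$-torsion-free.
\end{lem}
\begin{proof}
Lifting a $\Z_p$-basis of $M_\Gamma$ gives a surjection $\Lambda^m\to M$. Since $M^\Gamma=0$, its kernel $K$ satisfies $K_\Gamma=0$. Hence $K=0$ by Nakayama's lemma.
\end{proof}

\begin{lem}\label{lem:minors}
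Let $R$ be a commutative ring, and let $A\colon R^d\to R^{d+1}$ and $B\colon R^2\to R^{d+1}$ be linear maps. Let $L\subseteq R^2$ be a finitely generated submodule with $\det(P,Q)=0$ for all $P,Q\in L$. Then
\[
\Fitt_R\bigl(R^{d+1}/(AR^d+BL)\bigr)=\{\det(A\mid BP):P\in L\}.
\]
\end{lem}
\begin{proof}
Let $P_1,\dots,P_m$ generate $L$. The Fitting ideal is generated by the minors of size $d+1$ of $(A\mid BP_1\mid\dots\mid BP_m)$. We have $P_i\wedge P_j=0$ in $\bigwedge^2R^2\simeq R$, so $BP_i\wedge BP_j=0$. Hence every minor that uses two of the last $m$ columns vanishes. The other minors are the $\det(A\mid BP_i)$.
\end{proof}

\end{document}
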